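\documentclass{article}

\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hH}{\hat{\mathcal{H}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
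\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Car}{\mathsf{C}}
\newcommand{\dz}{\mathrm{d}z}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}

\title{The Ohno--Nakagawa identity in every characteristic,\\ and its lift to cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ohno--Nakagawa identity equates, up to a factor from the infinite place, the number of cubic rings of discriminant $\Delta$ and the number of triply symmetric $2\times2\times2$ integer cubes of discriminant $\Delta$. O'Dorney extended it to all number fields. We show that it holds over every global field. This includes characteristic $3$, where the stabilizers of cubes are not \'etale and there is one identity for each effective divisor on the base curve. For a curve over an arbitrary field we prove more: the moduli stacks of the two kinds of objects have isomorphic compactly supported cohomology, degree by degree, as sheaves on any family of discriminants. Away from characteristic $3$ the reason is that a certain map is small. In characteristic $3$ the key is the Wronskian of a cube, which also gives a closed formula for both class numbers.
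\end{abstract}

\section{Introduction}
\label{sec:intro}

The zeta functions that Shintani \cite{Shintani} attached to binary cubic forms have two sequences of coefficients. The first, $h(\Delta)$, counts cubic rings of discriminant $\Delta$. The second, $\hat h(\Delta)$, counts cubic rings of discriminant $-27\Delta$ whose trace map takes values in $3\ZZ$. In both, a ring $C$ has weight $1/\lvert\operatorname{Aut} C\rvert$. Ohno \cite{Ohno} conjectured, and Nakagawa \cite{Nakagawa} proved, that
\begin{equation}\label{eq:ON}
  \hat h(\Delta)=3h(\Delta)\quad(\Delta>0),\qquad \hat h(\Delta)=h(\Delta)\quad(\Delta<0).
\end{equation}
Further proofs were given by Gao \cite{Gao} and by O'Dorney \cite{OD1}, who treats $\hat h$ as a count of Bhargava's triply symmetric cubes \cite{B1}. Later, O'Dorney \cite{OD2} extended \eqref{eq:ON} to every number field, with an extra parameter $\ft$, an ideal dividing $3$.

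These proofs combine class field theory with two local counts that turn out to agree. The paper \cite{OD2} includes an application to function fields, but its method needs stabilizers that are \'etale of order prime to the characteristic. Removing this hypothesis is mentioned there as an extension that is not pursued. The hypothesis fails in characteristic $3$, where even the statement \eqref{eq:ON} seems to collapse, since $-27\Delta=0$. In this paper we prove the identity in characteristic $3$. We also show that over function fields of any characteristic it is the trace of an isomorphism of sheaves.

Cubes, unlike rings of discriminant $-27\Delta$, make good sense in all characteristics. A cubic algebra and a cube each have a \emph{resolvent}, a quadratic algebra of the same discriminant (see Section~\ref{sec:forms}). Let $X$ be a Dedekind scheme, $Q$ a quadratic $\OO_X$-algebra of nonzero discriminant, and $\ft$ an effective divisor on which $3$ vanishes. So $\ft=0$ if $3$ is invertible, while $\ft$ is arbitrary in characteristic $3$. We compare two groupoids:
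\begin{itemize}
  \item $\cH_\ft(Q)$ consists of the cubic algebras whose trace map vanishes on $\ft$, with an isomorphism from their resolvent to $\OO+\OO(-\ft)Q$;
  \item $\hH_\ft(Q)$ consists of the cubes $(a,b,c,d)$ whose cubic form $ax^3+3bx^2y+3cxy^2+dy^3$ vanishes on $\ft$, with an isomorphism from their resolvent to $Q$.
\end{itemize}
Let $h_\ft(Q)$ and $\hat h_\ft(Q)$ be their \emph{masses}, the numbers of isomorphism classes weighted by $1/\lvert\operatorname{Aut}\rvert$. For $X=\Spec\ZZ$ and $\ft=0$, these are $2h(\Delta)$ and $2\hat h(\Delta)$.

\begin{thm}\label{thm:global}
Let $X$ be the spectrum of the ring of integers of a number field, or a smooth projective geometrically connected curve over any finite field. Let $r$ be the number of archimedean places at which $Q$ splits. Then
\[
  \hat h_\ft(Q)=\frac{3^r}{N\ft}\,h_\ft(Q).
\]
\end{thm}

The number field case is O'Dorney's theorem, which we quote. Our contribution is the function field case, above all in characteristic $3$, and we prove it in a stronger form. Let $X$ be a smooth projective geometrically connected curve over an arbitrary field $k$, and let $S$ be a $k$-scheme of finite type. Let $Q$ be a quadratic algebra on $X\times S$ whose discriminant is nonzero on every fiber. Let $\ft$ be a relative effective divisor of degree $n$, with $\ft=0$ unless $k$ has characteristic $3$. The two groupoids now become algebraic stacks
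\[
  \pi:\cH_\ft(Q)\to S,\qquad \hat\pi:\hH_\ft(Q)\to S.
\]
Put $\Lambda=\overline{\QQ}_\ell$, where $\ell$ is invertible in $k$.

\begin{thm}\label{thm:sheaf}
For every $i$ there is an isomorphism of sheaves on $S$
\[
  R^{i+2n}\pi_!\Lambda(n)\cong R^i\hat\pi_!\Lambda .
\]
If the characteristic is not $3$, the complexes $R\pi_!\Lambda$ and $R\hat\pi_!\Lambda$ are themselves isomorphic.
\end{thm}

For $S=\Spec k$ this is an isomorphism of Galois representations in each degree. For finite $k$, the alternating sum of the traces of Frobenius gives Theorem~\ref{thm:global}.

In characteristic $3$ we determine both sides. There $Q$ amounts to a line bundle $L$ and a discriminant $\Delta\in H^0(L^2)$. Write $\Omega$ for the canonical bundle and $\Car:\Omega\otimes L^3\to\Omega\otimes L$ for the Cartier operator.

\begin{thm}\label{thm:formula}
Let $X$ be a curve as above over $\FF_q$, where $q$ is a power of $3$. Then
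\[
  q^{-\deg\ft}\,h_\ft(Q)=\hat h_\ft(Q)=\sum_{(W,\fb)}q^{\deg\fb}.
\]
The sum runs over sections $W\in H^0(X,\Omega\otimes L)$ and effective divisors $\fb$ such that
\begin{equation}\label{eq:pairs}
  \Car(\Delta W)=W,\qquad \ft+3\fb\le\dv\Delta,\qquad 2\ft+3\fb\le\dv W,
\end{equation}
the last condition being vacuous for $W=0$.
\end{thm}

\begin{examp}\label{ex:cusp}
In characteristic $3$, take $X=\PP^1$, $L=\OO(2)$, $\Delta=z^3$ and $\ft=0$. Then \eqref{eq:pairs} forces $W=0$, and $\fb$ is either zero or the point $z=0$. So both masses are $1+q$. The proof will show that, up to homeomorphism, the cubes form a projective line, while the cubic algebras form the disjoint union of a point and an affine line. These two spaces differ, but their compactly supported cohomology is the same.
\end{examp}

\subsection{Outline of the proof}
After some preliminaries, we proceed as follows.
\begin{enumerate}
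  \item When $3$ is invertible, show that the map from cubic algebras to quadratic algebras is small. The theorem then needs checking only at the generic $Q$, where it is Poincar\'e duality (Section~\ref{sec:tame}).
  \item In characteristic $3$, sort the cubes by their Wronskian $W$ and describe the cubes with given $W$ (Section~\ref{sec:wronskian}).
  \item In characteristic $3$, sort the cubic algebras by the divisor of their trace map and apply Serre duality to each stratum (Section~\ref{sec:serre}).
  \item Compare the answers (Section~\ref{sec:finish}).
\end{enumerate}
Several of the ideas are borrowed. Stacks of triple covers with colliding branch points were studied by Deopurkar \cite{Deopurkar} and Chang \cite{Chang}, and their smoothness, properness and smallness are not new in large characteristic. We give proofs that include characteristic $2$. Extending an identity from a dense open set by means of perverse sheaves is the strategy of Ng\^o \cite{Ngo}. Step 3 rests on the duality between the Frobenius and Cartier operators, which goes back to Serre \cite{Serre} and underlies the flat duality of Artin and Milne \cite{AM}.

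\section{Basic notions}
\label{sec:basic}

From now on, a \emph{curve} is smooth, projective and geometrically connected. A quadratic or cubic algebra on a scheme is a commutative $\OO$-algebra that is locally free of rank $2$ or $3$. A quadratic algebra $Q$ has a line bundle $L=(Q/\OO)^{-1}$ and a discriminant $\Delta\in H^0(L^2)$. If $2$ is invertible, $Q\mapsto(L,\Delta)$ is an equivalence of groupoids. For an effective divisor $\fb$, the subalgebra $\OO+\OO(-\fb)Q$ has line bundle $L(\fb)$, and its discriminant is the same rational section $\Delta$.

We use the $\ell$-adic formalism for stacks \cite{LO} and the trace formula \cite{Behrend}, which expresses the mass of the $\FF_q$-points of a stack as the alternating sum of the traces of Frobenius on its compactly supported cohomology. We abbreviate $(j)[2j]$ to $\tw{j}$.

In characteristic $3$, with a local coordinate $z$ and primes denoting $z$-derivatives, the Cartier operator is $\Car(g\,\dz)=(-g'')^{1/3}\dz$. Thus, if $L$ is trivialized and $W=f\,\dz$, the equation $\Car(\Delta W)=W$ reads
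\begin{equation}\label{eq:cartier}
  f^3+(\Delta f)''=0.
\end{equation}
In this form it makes sense over any base $S$ of characteristic $3$.

\section{Cubic algebras, forms, and cubes}
\label{sec:forms}

Let $E$ be a vector bundle of rank $2$ with local basis $x,y$. A \emph{form} on $E$ is a section
\[
  \phi=(ax^3+bx^2y+cxy^2+dy^3)/(x\wedge y)
\]
of $\Sym^3E\otimes(\det E)^{-1}$. Over any scheme, the Levi--Delone--Faddeev correspondence is an equivalence between cubic algebras $C$ and pairs $(E,\phi)$, with $E=(C/\OO)^\vee$ \cite{Wood}. It preserves the discriminant
\[
  \Disc\phi=b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd\in(\det E)^2 .
\]
The traces of a normal basis of $C$ are $3$, $-b$, $c$ \cite[\S3]{OD1}. So the trace map vanishes on $\ft$ exactly when $b$ and $c$ do.

A \emph{cube} on $E$ is an $S_3$-invariant section $\psi$ of $E^{\otimes3}\otimes(\det E)^{-1}$. Its entries $a,b,c,d$ are the coefficients of $x\otimes x\otimes x$, $x\otimes x\otimes y$, $x\otimes y\otimes y$ and $y\otimes y\otimes y$. It maps to the form with coefficients $a,3b,3c,d$, whose discriminant is $-27$ times
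\[
  \disc\psi=a^2d^2-3b^2c^2+4ac^3+4b^3d-6abcd.
\]
This is also the discriminant of the Hessian covariant $(b^2-ac)x^2+(bc-ad)xy+(c^2-bd)y^2$. The group $\GL_2$ acts by substitution followed by division by the determinant. On cubes, it sends $(a,b,c,d)$ to
\begin{equation}\label{eq:action}
\begin{aligned}
  &(a,\ b+as,\ c+2bs+as^2,\ d+3cs+3bs^2+as^3)&&\text{under } x\mapsto x+sy,\\
  &(a+3bs+3cs^2+ds^3,\ b+2cs+ds^2,\ c+ds,\ d)&&\text{under } y\mapsto y+sx,\\
  &(\lambda^2\mu^{-1}a,\ \lambda b,\ \mu c,\ \mu^2\lambda^{-1}d)&&\text{under } (x,y)\mapsto(\lambda x,\mu y).
\end{aligned}
\end{equation}

Let $D$ be either $\Disc$ or $\disc$. Then $D\equiv(ad-bc)^2$ modulo $4$, so
\[
  \ZZ[a,b,c,d]\Big[\tfrac12\big(ad-bc+\sqrt D\big)\Big]
\]
is a quadratic algebra. It is $\GL_2$-equivariant, with $\sqrt D$ transforming by the determinant, because $ad-bc$ transforms in that way modulo $2$. Pulling it back gives the \emph{resolvent} of a form or cube on any scheme. The resolvent has line bundle $\det E$ and discriminant $D$. For an \'etale cubic algebra it is the usual quadratic resolvent. This completes the definition of $\cH_\ft(Q)$ and $\hH_\ft(Q)$. They are algebraic stacks locally of finite type over $S$, since they classify bundles on a curve together with sections satisfying closed conditions.

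\begin{prop}\label{prop:proper}
In every characteristic, $\pi$ is of finite type and $\hat\pi$ is proper.
\end{prop}
\begin{proof}
Consider a form or cube of nonzero discriminant on a geometric fiber, so that $\deg E\ge0$. Suppose that $A\subset E$ is a line subbundle with $\deg A>\deg E$, and use local bases with $x\in A$. Then $d$ is a section of $(E/A)^3\otimes(\det E)^{-1}$, which has negative degree, so $d=0$. Now $c$ is a section of $E/A$, so $c=0$ as well, and the discriminant vanishes. Hence no such $A$ exists, and the bundles $E$ form a bounded family. So $\pi$ and $\hat\pi$ are of finite type.

For properness we may take $\ft=0$, since vanishing on $\ft$ is a closed condition. We check the valuative criterion. Let $R$ be a discrete valuation ring over $S$ with uniformizer $\varpi$, and let $\psi$ be a cube with resolvent $Q$ on the generic fiber of $X_R$. Let $\eta$ be the generic point of the special fiber. Its local ring $\OO_\eta$ has uniformizer $\varpi$, and $\Delta$ is a unit there. We look for an $\OO_\eta$-lattice with determinant $L_\eta$ on which $\psi$ is integral.

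There is at most one. Two different ones would have bases in which the entries are $(a,b,c,d)$ and $(\varpi^{-3e}a,\varpi^{-e}b,\varpi^ec,\varpi^{3e}d)$ with $e\geq1$. Then $\varpi$ would divide $a$ and $b$, and hence $\Delta$.

By uniqueness and descent, existence may be checked after an \'etale extension of $\OO_\eta$ that splits $Q$. Over its fraction field, the Hessian is $\SL_2$-equivalent to a nonzero multiple of $xy$. So we may assume that $b^2=ac$, $c^2=bd$ and $ad\neq bc$. These give $b(ad-bc)=c(ad-bc)=0$, so $\psi=(a,0,0,d)$ with $ad$ a unit. After replacing $R$ by $R[\varpi^{1/3}]$, a diagonal matrix in $\SL_2$ makes both $a$ and $d$ units.

Thus $\psi$ extends uniquely to the complement of finitely many closed points of $X_R$. So does the isomorphism of its resolvent with $Q$, as both algebras are \'etale at $\eta$. Since $X_R$ is a regular surface, bundles and their sections extend uniquely across the missing points. This proves both existence and uniqueness in the valuative criterion.
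\end{proof}

\section{The case that $3$ is invertible}
\label{sec:tame}

In this section the characteristic of $k$ is not $3$, and we drop $\ft$ from the notation. Let $\cQ_N$, $\cF_N$ and $\hat\cF_N$ be the stacks of quadratic algebras, forms and cubes on $X$ whose discriminant is nonzero with divisor of degree $N$. By proper base change it is enough to treat the universal resolvent maps
\[
  \pi:\cF_N\to\cQ_N,\qquad\hat\pi:\hat\cF_N\to\cQ_N .
\]

Let $\omega$ be a primitive cube root of unity. Over $\ZZ[1/3]$, cubes and forms are the same objects, with $\Disc=-27\disc$. Over $\ZZ[1/3,\omega]$ the element $\sqrt{-27}=3(1+2\omega)$ is a unit congruent to $1$ modulo $2$. So the rule $\sqrt{\Disc}=\sqrt{-27}\sqrt{\disc}$ identifies the two resolvents. Conjugating $\omega$ changes this identification by the standard involution. Therefore
\begin{equation}\label{eq:twist}
  \hH(Q)\cong\cH(Q'),\qquad Q'=\text{the quadratic twist of $Q$ by $k(\omega)/k$}.
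\end{equation}
In particular $\pi$ and $\hat\pi$ become isomorphic over $k(\omega)$, and both are proper. The content of this section lies in the case $\omega\notin k$.

\begin{lem}\label{lem:smooth}
The stacks $\cQ_N$, $\cF_N$ and $\hat\cF_N$ are smooth Deligne--Mumford stacks of pure dimension $N$.
\end{lem}
\begin{proof}
It suffices to treat the first two. Each is open in a stack of maps from $X$ to a quotient $[V/G]$, where $V$ is an affine space and $\dim G=\dim V$. For $\cQ_N$, the space $V$ consists of the polynomials $u^2+su+p$ and $G$ is the group of affine substitutions. The infinitesimal action is given by the vectors $(2,s)$ and $(s,2p)$. For $\cF_N$, the space $V$ consists of the binary cubic forms and $G=\GL_2$. The vectors are
\[
  (2a,b,0,-d),\quad(-a,0,c,2d),\quad(0,3a,2b,c),\quad(b,2c,3d,0).
\]
In both cases their determinant is the discriminant, up to sign. So the tangent complex of $[V/G]$ pulls back to a torsion sheaf of length $N$ on $X$, placed in degree $0$. Hence there are no infinitesimal automorphisms and no obstructions, and the tangent space has dimension $N$.
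\end{proof}

\begin{lem}\label{lem:small}
The geometric generic points of $\cQ_N$ are normal algebras. The locus in $\cQ_N$ over which the fiber of $\pi$, or of $\hat\pi$, has dimension at least $i$ has dimension at most $N-3i$.
\end{lem}
\begin{proof}
We may work over an algebraically closed field and consider only $\pi$. Let $K$ be the function field of $X$. Write $Q=\OO+\OO(-\ff)Q_0$, where $Q_0$ is the normalization, and put $\delta=\deg\ff$. The algebras with given $\delta$ lie in the image of $\cQ_{N-2\delta}\times\Sym^\delta X$, which has dimension $N-\delta$. This proves the first claim. It remains to show that the fiber over $Q$ has dimension at most $\delta/3$.

Let $C$ lie in this fiber. The Galois closure of $C\otimes K$ is a $\ZZ/3$-torsor over $Q\otimes K$, unramified outside $\dv\Delta$. As $3$ is invertible, there are finitely many of these, and so finitely many possibilities for the normalization $C_0$ of $C$. The resolvent of $C_0$ lies in $Q_0$. Comparing discriminants, we see that $C$ is a subalgebra of $C_0$ whose index divisor is at most $\ff$.

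So it suffices to show that subrings of colength $m$ in a maximal cubic ring over $\OO=k[[z]]$ depend on at most $m/3$ parameters. We use their description in \cite[\S4]{OD1}. Let $\phi_0$ be the form of the maximal ring. A submodule containing $1$ with quotient $\OO/z^i\oplus\OO/z^j$, where $i\le j$ and $i+j=m$, is determined by a point of $\PP^1(\OO/z^{j-i})$. It is a subring if and only if $j\le2i$ or $\phi_0$ vanishes at that point modulo $z^{j-2i}$.

If $j\le2i$, there are $j-i\le m/3$ parameters. Suppose that $j>2i$. By maximality, $\phi_0$ is nonzero modulo $z$, and a multiple root modulo $z$ does not lift modulo $z^2$. A simple root lifts uniquely. So $\phi_0$ has at most three roots modulo $z^{j-2i}$, leaving $i<m/3$ parameters.
\end{proof}

\begin{prop}\label{prop:tame}
On $\cQ_N$ we have $R\pi_*\Lambda\cong R\hat\pi_*\Lambda$.
\end{prop}
\begin{proof}
Both maps are proper and small, with smooth source. Hence $R\pi_*\Lambda[N]$ and $R\hat\pi_*\Lambda[N]$ are the intermediate extensions of their restrictions to any dense open substack. Indeed they are self-dual up to twist, and Lemma~\ref{lem:small} gives the strict support condition (compare \cite[\S6.2]{GM}).

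On a small enough dense open substack of each component, both complexes are local systems. They are the permutation representations of the fundamental group on the isomorphism classes in the geometric generic fibers. It remains to compare these representations.

Let $Q$ be a geometric generic point, $K$ the corresponding function field, and $Y=\Spec Q$, which is smooth. Cubic \'etale $K$-algebras with an isomorphism from their resolvent to $Q\otimes K$ are classified by $H^1(Q\otimes K,\ZZ/3)^-$, the part on which the involution acts by $-1$. As in the previous proof, an order with resolvent $Q$ must be maximal. By the conductor--discriminant formula, the maximal order has resolvent $Q$ exactly when the class is unramified on $Y$. So the isomorphism classes in $\cH(Q)$ form the group
\[
  M=H^1(Y,\ZZ/3)^-.
\]
By \eqref{eq:twist}, those in $\hH(Q)$ form the group $H^1(Y,\mu_3)^-$, which is the dual group $M^\vee$ by Poincar\'e duality. These identifications are natural in the geometric point, so they respect the action of the fundamental group.

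A linear automorphism $g$ of $M$ has equally many fixed points on $M$ and on $M^\vee$, because $g-1$ and its transpose have the same rank. So the representations $\Lambda[M]$ and $\Lambda[M^\vee]$ of the finite group $\GL(M)$ have the same character, and are isomorphic.
\end{proof}

\section{$\hat h$ and Wronskians}
\label{sec:wronskian}

In this section and the next, $k$ has characteristic $3$. The preceding argument is no longer available: in Example~\ref{ex:cusp}, $\pi$ is not proper. The discriminants are now
\[
  \disc\psi=a^2d^2+ac^3+b^3d,\qquad\Disc\phi=b^2c^2-ac^3-b^3d.
\]
They show that both $\cH_\ft(Q)$ and $\hH_\ft(Q)$ lie over the closed subscheme of $S$ where $\ft\le\dv\Delta$. We replace $S$ by this subscheme.

We first turn the pairs \eqref{eq:pairs} into a scheme. Let $S_j\subset S\times\Sym^jX$ classify the divisors $\fb$ of degree $j$ with $\ft+3\fb\le\dv\Delta$. It is finite over $S$. Let $\cW_j\to S_j$ classify the sections $W$ of $\Omega\otimes L(-2\ft-3\fb)$ that satisfy \eqref{eq:cartier}. This scheme is affine over $S_j$. The leading part $f^3=0$ of its equations has no nonzero geometric solution, so it has no points at infinity and is finite over $S_j$. We obtain finite maps
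\[
  p_j:\cW_j\to S .
\]
Note that $\cW_j$ is the scheme $\cW_0$ attached to the data $(L(-\fb),\Delta,\ft+\fb)$ over $S_j$.

By \eqref{eq:action}, a matrix $g$ acts on the entries $(a,d)$ of a cube through the matrix of the cubes of its entries, divided by $\det g$. Cubes of functions have derivative zero. So the \emph{Wronskian}
\[
  W(\psi)=f\,\dz,\qquad f=ad'-a'd,
\]
is multiplied by $\det g$, and is a well-defined section of $\Omega\otimes L$. If $a$ and $d$ vanish on $\ft$, it vanishes on $2\ft$. Direct differentiation gives
\begin{equation}\label{eq:three}
  af=(a^2d)',\qquad df=-(ad^2)',\qquad(a^2d^2f)''=-f^3,
\end{equation}
where $df$ is the product of $d$ and $f$, and the last identity follows from $(g^2g')''=-(g')^3$. Third derivatives vanish, so $W(\psi)$ satisfies \eqref{eq:cartier} with $\Delta=\disc\psi$. We thus get a morphism $\hH_\ft(Q)\to\cW_0$. We now determine its fibers, first rationally and then integrally.

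\begin{lem}\label{lem:rational}
Let $\kappa$ be a perfect field of characteristic $3$, and let $K$ be $\kappa((z))$ or the function field of a curve over $\kappa$. Let $\Delta\in K^\times$, and let $W=f\,\dz$ satisfy \eqref{eq:cartier}. Then cubes over $K$ with discriminant $\Delta$ and Wronskian $W$ exist, and $\SL_2(K)$ acts simply transitively on them.
\end{lem}
\begin{proof}
The field $K$ has basis $1,z,z^2$ over its subfield $K^3$ of cubes. The Wronskian is a $K^3$-linear map
\begin{equation}\label{eq:wedge}
  {\textstyle\bigwedge^2_{K^3}}K\to K\,\dz,\qquad 1\wedge z\mapsto\dz,\quad1\wedge z^2\mapsto2z\,\dz,\quad z\wedge z^2\mapsto z^2\dz,
\end{equation}
and so is an isomorphism.

Suppose that $W\ne0$. In dimension $3$ every $2$-vector is decomposable. So pairs $(a,d)$ with Wronskian $W$ exist, and they are permuted simply transitively by $\SL_2(K^3)$, which is the image of $\SL_2(K)$ under cubing. Fix such a pair. By \eqref{eq:three}, it is a basis of the kernel of the nonzero $K^3$-linear form $g\mapsto(gf)''$. By \eqref{eq:cartier} and \eqref{eq:three}, this kernel contains $\Delta-a^2d^2$. Hence $\Delta-a^2d^2=c^3a+b^3d$ for unique $b,c\in K$.

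Suppose that $W=0$. Then $a$ and $d$ are dependent over $K^3$, and they are not both zero, since $\Delta\neq0$. So we can arrange that $d=0$. The matrices that preserve this condition are generated by the diagonal ones and the substitutions $y\mapsto y+sx$. Now $\Delta=ac^3$, and by \eqref{eq:action} exactly one such matrix takes the cube to $(\Delta,0,1,0)$.
\end{proof}

Next let $\OO=\kappa[[z]]$, with valuation $v$ and fraction field $K$. Let $\psi$ be a cube of nonzero discriminant on a two-dimensional $K$-vector space. For $\tau\ge0$, call a lattice \emph{$\tau$-good} if, in a basis of that lattice, $b,c\in\OO$ and $a,d\in z^\tau\OO$. Fix a lattice $L$ in the determinant line, and use it to measure $v(\Delta)$ and $v(W)$.

\begin{lem}\label{lem:ball}
Suppose that
\[
  m=\min\left(\left\lfloor\frac{v(\Delta)-\tau}3\right\rfloor,\left\lfloor\frac{v(W)-2\tau}3\right\rfloor\right)
\]
is nonnegative. Then there is a unique $(\tau+m)$-good lattice $E_0$ with determinant $z^mL$. A lattice with determinant $L$ is $\tau$-good if and only if it contains $E_0$.
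\end{lem}
\begin{proof}
Replacing $(L,\tau)$ by $(zL,\tau+1)$ lowers $v(\Delta)$ by $2$ and $v(W)$ by $1$, and so lowers $m$ by $1$. The lemma therefore follows by induction from four statements.
\begin{enumerate}
  \item \emph{A $\tau$-good lattice with determinant $L$ exists.} If $W=0$, use the cube $(\Delta,0,1,0)$. Otherwise, \eqref{eq:wedge} shows that $z^{-2\tau}W$ is the Wronskian of two elements of $\OO$. By the proof of Lemma~\ref{lem:rational}, we may then assume that $a,d\in z^\tau\OO$. If $b,c\in\OO$, we are done. If not, we may assume by symmetry that $v(b)<0$ and $v(b)\le v(c)$. Hensel's lemma gives $s\in\OO$ with $c+2bs+as^2=0$. After the substitution $x\mapsto x+sy$ we have $c=0$, and still $a,d\in z^\tau\OO$ and $v(b)<0$. Now $b^3d=\Delta-a^2d^2$ lies in $z^\tau\OO$. A diagonal matrix in $\SL_2(K)$ takes the cube to $(a/b^3,1,0,b^3d)$, which has the required shape.

  \item \emph{If $m=0$, this lattice is unique.} Two different ones would have bases in which the entries are $(a,b,c,d)$ and $(z^{-3e}a,z^{-e}b,z^ec,z^{3e}d)$ with $e\ge1$. Then $z^{\tau+3}\mid a$ and $z\mid b$. This gives $v(\Delta)\ge\tau+3$ and $v(W)\ge2\tau+3$, so $m\ge1$.

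  \item \emph{If $m\ge1$, every $\tau$-good lattice with determinant $L$ contains a $(\tau+1)$-good lattice with determinant $zL$.} The Wronskian of $z^{-\tau}a$ and $z^{-\tau}d$ is divisible by $z^3$. By \eqref{eq:wedge}, their images in $\OO/z^3$ are dependent over $\kappa$. As $\kappa$ is perfect, a matrix in $\SL_2(\kappa)$ makes $z^{\tau+3}\mid a$. Then $b^3d\equiv\Delta\equiv0$ modulo $z^{\tau+3}$. If $b$ is a unit, this forces $z^{\tau+3}\mid d$. In that case $a$ and $d$ are divisible by $z^{\tau+3}$ in every basis, and the first two substitutions in \eqref{eq:action} let us make $z\mid b$. So in all cases there is a basis $x,y$ with $z^{\tau+3}\mid a$ and $z\mid b$. In the basis $zx,y$ the entries are $(z^{-2}a,z^{-1}b,c,zd)$, so it spans a $(\tau+1)$-good lattice.

  \item \emph{A lattice that contains a $(\tau+m)$-good lattice with colength $m$ is $\tau$-good.} In adapted bases, the entries $(a,b,c,d)$ on the smaller lattice become $(z^{2i-j}a,z^ib,z^jc,z^{2j-i}d)$ on the larger one, where $i,j\geq0$ and $i+j=m$. \qedhere
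\end{enumerate}
\end{proof}

Let $G(m)$ be the projective variety of lattices containing $E_0=\langle e_1,e_2\rangle$ with colength $m$. Those that meet $Ke_1$ in $z^{i-m}\OO e_1$ are
\[
  \big\langle z^{i-m}e_1,\ z^{-i}e_2+sz^{-m}e_1\big\rangle,\qquad s\in\OO/z^i.
\]
So $G(m)$ is paved by one affine space $\Aff^i$ for each $0\le i\le m$. The cells of dimension at most $i$ form a closed copy of $G(i)$, namely the lattices containing $\langle z^{i-m}e_1,e_2\rangle$.

We now return to the curve, over a perfect field. Given a point $W$ of $\cW_0$, let $\fm=\sum m_PP$ be the largest divisor $\fb$ that satisfies \eqref{eq:pairs}. Lemma~\ref{lem:rational} gives a cube over the function field with invariants $\Delta$ and $W$, unique up to unique isomorphism. Applying Lemma~\ref{lem:ball} at every closed point gives the following.

\begin{prop}\label{prop:fiber}
There is a bundle $E_0$ with determinant $L(-\fm)$ such that the objects of $\hH_\ft(Q)$ with Wronskian $W$ correspond bijectively to the bundles $E\supset E_0$ with determinant $L$. These objects have no nontrivial automorphisms over the ground field. \qed
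\end{prop}

Over $\FF_q$, the paving shows that there are $\sum_{0\le\fb\le\fm}q^{\deg\fb}$ such bundles. This proves the formula for $\hat h_\ft(Q)$ in Theorem~\ref{thm:formula}. Here is the statement in families.

\begin{prop}\label{prop:cubes}
We have $R^{2j}\hat\pi_*\Lambda\cong p_{j*}\Lambda(-j)$ for $j\geq 0$, and $R^i\hat\pi_*\Lambda=0$ for odd $i$.
\end{prop}
\begin{proof}
Consider the fiber of $\hH_\ft(Q)$ over a geometric point $W$ of $\cW_0$. By Proposition~\ref{prop:fiber}, the variety $\prod_PG(m_P)$ maps to it, and each geometric fiber of this map has one point. The map is proper by Proposition~\ref{prop:proper}, so it induces an isomorphism on cohomology. Hence the fiber is nonempty and connected and has no odd cohomology. Its homology in degree $2j$ has as a basis the cycles
\begin{equation}\label{eq:cycles}
  \prod_PG(b_P),\qquad \fb=\sum b_PP,\quad 0\le\fb\le\fm,\quad\deg\fb=j.
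\end{equation}
These are indexed by the points of $\cW_j$ above $W$. It remains to realize evaluation on these cycles by a map of sheaves.

Let $\hH_j\to S_j$ be the stack of cubes attached to the data $(L(-\fb),\Delta,\ft+\fb)$. By what we have just shown, the proper map $\hH_j\to\cW_j$ has nonempty connected geometric fibers. So the direct image in degree $0$ of $\Lambda$ from $\hH_j$ to $S$ is $p_{j*}\Lambda$.

Let $g:\cY_j\to\hH_j$ classify, over a cube on a bundle $E_1$, the bundles $E\supset E_1$ with $\det E=(\det E_1)(\fb)$. The Quot scheme of all $E\supset E_1$ of colength $j$ is smooth of relative dimension $2j$. Its map to $\Sym^jX$ has the $j$-dimensional fibers $\prod_P G(b_P)$, so it is flat. Hence $g$ is flat and projective of relative dimension $j$, and it has a trace map $R^{2j}g_*\Lambda\to\Lambda(-j)$ compatible with base change \cite[XVIII, 2.9]{SGA4}.

Regarding the cube on $E_1$ as a cube on $E$ defines an $S$-morphism $\cY_j\to\hH_\ft(Q)$. Indeed, the substitution by the matrix of $E_1\subset E$ keeps $a$ and $d$ divisible by $\ft+\fb$. In characteristic $3$, it turns $b$ and $c$ into combinations of the old $a$ and $d$ plus multiples of the determinant, so these become divisible by $\fb$. We may therefore divide by the determinant, whose divisor is $\fb$.

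Pulling back to $\cY_j$ and applying the trace gives a map
\[
  R^{2j}\hat\pi_*\Lambda\to p_{j*}\Lambda(-j).
\]
On a stalk, its component at $(W,\fb)$ is evaluation on the fiber of $g$ over any point of $\hH_j$ above $(W,\fb)$. Choose the point given by the lattices $\langle z^{b_P-m_P}e_1,e_2\rangle$. The class of that fiber is a positive multiple of the cycle \eqref{eq:cycles}. So the map is bijective on every stalk.
\end{proof}

\section{$h$ and Serre duality}
\label{sec:serre}

In characteristic $3$ the trace map of a cubic algebra kills $1$, so it is a section of $E$, namely $-bx+cy$. It is nonzero, because $b=c=0$ implies $\Disc\phi=0$. For an object of $\cH_\ft(Q)$, write its divisor of zeros as $\ft+\fb$. The flattening stratification of the zero scheme of this section of $E(-\ft)$ divides $\cH_\ft(Q)$ into finitely many locally closed substacks $\cH_j$. On $\cH_j$, the divisor $\fb$ is a relative divisor of degree $j$.

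Each stratum can be described by linear algebra. The trace generates a line subbundle $A=\OO(\ft+\fb)$ of $E$. Since $\det E=L(\ft)$, we have $E/A=L(-\fb)$. Choose a local splitting of $E\to E/A$, and take $x$ in $A$ and $y$ in the image of the splitting. Then $c=0$, and the other coefficients are sections
\[
  a\in L^{-1}(2\ft+3\fb),\qquad b\in\OO(\ft+\fb),\qquad d\in L^2(-\ft-3\fb).
\]
We normalize the sign of the inclusion $A\subset E$ so that $b$ is the rational section $1$. The discriminant is then $-d$, so $d=-\Delta$. This is a regular section precisely when $\ft+3\fb\le\dv\Delta$. Thus $\cH_j$ lies over $S_j$, and only $a$ is left to be chosen. Put
\[
  N_0=L^{-1}(\ft+2\fb),\qquad N_1=L^{-1}(2\ft+3\fb).
\]
The splittings form a torsor under $\mathcal{H}om(E/A,A)=N_0$. The substitution $y\mapsto y+sx$ changes $a$ by $bs+ds^3$, that is, by the value of the additive map
\[
  \wp:N_0\to N_1,\qquad\wp(s)=s-\Delta s^3.
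\]
All these steps can be reversed. So $\cH_j$ is the stack over $S_j$ of $N_0$-torsors on $X$ equipped with a $\wp$-equivariant map to $N_1$.

\begin{prop}\label{prop:stratum}
The direct image with compact supports of $\Lambda$ from $\cH_j$ to $S$ is $p_{j*}\Lambda\tw{-n-j}$.
\end{prop}
\begin{proof}
Choose an effective divisor $D$ on $X$ so large that $N_0(D)$ and $N_1(3D)$ have no $H^1$ on any fiber over $S_j$. Define vector bundles on $S_j$ by
\begin{align*}
  A_0&=H^0(N_0(D)),&A_1&=H^0(N_0(D)/N_0),\\
  B_0&=H^0(N_1(3D)),&B_1&=H^0(N_1(3D)/N_1),
\end{align*}
and call their ranks $a_0,a_1,b_0,b_1$. Taking principal parts gives maps $\partial:A_0\to A_1$ and $\partial:B_0\to B_1$, which compute the cohomology of $N_0$ and $N_1$. The map $\wp$ induces additive maps $A_i\to B_i$.

Locally on the base, every $N_0$-torsor is the sheaf of sections of $N_0(D)$ with a given principal part $\alpha\in A_1$. An equivariant map from this torsor to $N_1$ has the form $s\mapsto\wp(s)-\beta$, where $\beta\in B_0$ has principal part $\wp(\alpha)$. Hence
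\[
  \cH_j=[Z/A_0],\qquad Z=\{(\alpha,\beta)\in A_1\times B_0:\wp(\alpha)=\partial\beta\}.
\]

Let $\cL$ be the Artin--Schreier sheaf of a nontrivial character of $\FF_3$. We use two standard facts. First, $\cL(u^3)\cong\cL(u)$. Second, if $u$ is a linear form on a vector bundle of rank $e$, then integrating $\cL(u)$ along the fibers gives $\Lambda\tw{-e}$ on the closed locus where $u$ is identically zero, extended by zero. We may take cube roots of functions on the base, since universal homeomorphisms do not affect \'etale sheaves.

We integrate the sheaf
\[
  \cL\big(\xi(\wp(\alpha)-\partial\beta)\big),\qquad(\alpha,\beta,\xi)\in A_1\times B_0\times B_1^\vee,
\]
down to $S_j$ in two ways. Integrating over $\xi$ first gives $\Lambda\tw{-b_1}$ on $Z$. As $Z$ is an $A_0$-torsor over $\cH_j$, the result is the direct image with compact supports of $\Lambda\tw{-b_1-a_0}$ from $\cH_j$.

Integrating over $\beta$ first contributes $\tw{-b_0}$ and forces $\xi$ to vanish on $\partial B_0$. By Serre duality, such a $\xi$ is the residue pairing with a section $W$ of
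\[
  \Omega\otimes N_1^{-1}=\Omega\otimes L(-2\ft-3\fb).
\]
Here $\Delta W$ is a section of $\Omega\otimes N_0^{-3}$, so both $W$ and $\Car(\Delta W)$ are sections of $\Omega\otimes N_0^{-1}$. Writing $\operatorname{Res}$ for the sum of the residues along $D$, we have
\[
  \xi(\wp(\alpha))=\operatorname{Res}(\alpha W)-\operatorname{Res}(\alpha^3\Delta W)
  =\operatorname{Res}(\alpha W)-\operatorname{Res}\big(\alpha\,\Car(\Delta W)\big)^3 .
\]
So the remaining sheaf is $\cL$ of the linear form $\alpha\mapsto\operatorname{Res}\big(\alpha(W-\Car(\Delta W))\big)$. Since $A_1$ surjects onto $H^1(N_0)$, Serre duality shows that this form vanishes exactly when $W=\Car(\Delta W)$. Integrating over $\alpha$ therefore gives $\Lambda\tw{-b_0-a_1}$ on $\cW_j$.

Comparing the two results proves the proposition, because Riemann--Roch gives
\[
  (b_0-b_1)-(a_0-a_1)=\deg N_1-\deg N_0=n+j.\qedhere
\]
\end{proof}

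\begin{rem}
Over $\FF_q$, replace $\cL$ by the character $u\mapsto\exp(2\pi i\operatorname{Tr}_{\FF_q/\FF_3}(u)/3)$ and the integrals by sums. The same proof then shows that the algebras with trace divisor $\ft+\fb$ have mass $q^{\deg(\ft+\fb)}$ times the number of $W$ satisfying \eqref{eq:pairs}. Summing over $\fb$ gives the formula for $h_\ft(Q)$ in Theorem~\ref{thm:formula}. So that theorem needs neither class field theory nor \'etale cohomology.
\end{rem}

\section{Finishing the proofs}
\label{sec:finish}

\begin{proof}[Proof of Theorem \ref{thm:sheaf}]
If the characteristic is not $3$, pull back Proposition~\ref{prop:tame} along the map that classifies $Q$ on each connected component of $S$.

In characteristic $3$, use the spectral sequence of the stratification of $\cH_\ft(Q)$ by the $\cH_j$. By Proposition~\ref{prop:stratum}, the stratum $\cH_j$ contributes a single sheaf, in degree $2n+2j$. These degrees are even and distinct, so there are no differentials and no extension problems. Together with Proposition~\ref{prop:cubes}, this gives
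\[
  R^{2n+2j}\pi_!\Lambda(n)\cong p_{j*}\Lambda(-j)\cong R^{2j}\hat\pi_!\Lambda\qquad(j\ge0),
\]
and all the other cohomology sheaves vanish on both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
For a curve over $\FF_q$ we have $r=0$ and $N\ft=q^{\deg\ft}$. In characteristic $3$ the identity is part of Theorem~\ref{thm:formula}. In other characteristics it follows from Theorem~\ref{thm:sheaf} and the trace formula.

For a number field, regard $\ft$ as an ideal dividing $3$. Let $h_{\fa,\ft}(D)$ be the mass of the forms with $\det E=\fa^{-1}$ and discriminant $D$ whose two middle coefficients vanish modulo $\ft$. O'Dorney's theorem \cite[Theorem 1.3]{OD2} states that
\[
  h_{\fa\ft^{-3},\,3\ft^{-1}}(-27D)=\frac{3^r}{N\ft}\,h_{\fa,\ft}(D)
\]
for nonzero $D\in\ft^3\fa^{-2}$. For other $D$ both sides are zero. Choose $\fa$ with $L=\ft\fa^{-1}$, and let $D=\Delta$. Then $h_{\fa,\ft}(D)=h_\ft(Q)$. A cube on $E$ whose form vanishes modulo $\ft$ is the same as a form on $\ft E$ whose middle coefficients vanish modulo $3\ft^{-1}$. As $\det(\ft E)=\ft^3\fa^{-1}$, the left side is $\hat h_\ft(Q)$.
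\end{proof}

We close with two examples that mark the limits of the theorems.

\begin{examp}
The isomorphism of Theorem~\ref{thm:sheaf} cannot be replaced by a natural bijection, even when both stacks are finite. Take $k=\QQ$, $X=\PP^1$, and for $\Spec Q$ the elliptic curve $Y:y^2=z^3+1$. As in the proof of Proposition~\ref{prop:tame}, the geometric points of $\hH(Q)$ and $\cH(Q)$ form the Galois modules $Y[3]$ and $\operatorname{Hom}(\mu_3,Y[3])$. The $3$-division polynomial is $3z(z^3+4)$. So the only Galois-stable line in $Y[3]$ is the one spanned by the rational point $(0,1)$. Thus Galois fixes three classes of cubes but only one class of cubic algebras.
\end{examp}

\begin{examp}
The curve $X$ cannot be allowed to be singular. Let $X$ be a rational curve over $\FF_q$ with one split node, and let $Q=\OO\times\OO$ and $\ft=0$. The two groupoids consist of the torsors under $\ZZ/3$ and under $\mu_3$. Their masses are $3$ and $\gcd(3,q-1)$, which differ unless $q\equiv1$ modulo $3$.
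\end{examp}

For a family over a base of mixed characteristic, Theorem~\ref{thm:sheaf} applies to the fiber over every point, including those of residue characteristic $2$ and $3$. In particular, over a base of finite type over $\ZZ$ and with $\ft=0$, the two stacks have the same zeta function. We have not shown that the sheaf isomorphisms glue across the prime $3$. Nor have we shown, in characteristic $3$, that they come from an isomorphism of complexes.

\end{document}
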